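# Strong diffusion approximation at the optimal rate for multiscale Markov chain models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kang, Kurtz and Popovic proved a functional central limit theorem for the slow component of a multiscale Markov process and used it to propose a diffusion approximation. Under quantitative versions of their conditions, we couple the slow component with that diffusion so that the uniform error is of order $r_N^{-2}\log r_N$, with an exponential tail. Here $r_N^{-1}$ is the size of the fluctuations. This order cannot be improved. The result allows full coupling, any number of fast time scales and unbounded fast variables, and it covers all three of their examples. The main tool is a Komlós–Major–Tusnády theorem for vector-valued martingales.

## 1. Introduction

A Markov chain with a deterministic limit can be compared with a diffusion in two senses. One can prove that the rescaled deviations from the limit converge in distribution, or one can build the chain and the diffusion on one probability space and bound the distance between their paths. For density dependent chains with a single time scale, both questions have sharp answers. The fluctuations are of order $N^{-1/2}$, and Kurtz (1978) obtained a coupling with error $N^{-1}\log N$ from the theorem of Komlós, Major and Tusnády (1975, 1976). See Prodhomme (2020) for long time intervals.

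For several time scales, Theorem 2.11 of Kang, Kurtz and Popovic (2014), cited below as KKP, answers the first question. If $V_0^N$ is the slow component and $V_0$ is its limit, then $r_N(V_0^N-V_0)$ converges to a Gaussian process. KKP also propose a diffusion approximation $D^N$, but give no rate for the error $V_0^N-D^N$.

The best pathwise bounds that we know for such systems come from the theory of averaging. With $\varepsilon=r_N^{-2}$, they have the form
$$E\sup_{t\le T}|V_0^N(t)-D^N(t)|^2=O(\varepsilon^{1+\delta})$$
for a small $\delta>0$. See Kifer (2003), Bakhtin and Kifer (2004) for fully coupled diffusions, and Kifer (2022), where $\delta=1/(270d)$ under much weaker mixing assumptions than ours. Röckner and Xie (2020), Xie and Zhang (2026) and Dhama (2026) give rates for distributions at fixed times.

This paper extends the rate of Kurtz to the multiscale setting:
$$P\Big\{\sup_{t\le T}|V_0^N(t)-D^N(t)|>K\varepsilon z\Big\}\le Ke^{-z},\qquad z\ge\log(1/\varepsilon).\tag{1.1}$$
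We also show that no coupling achieves an error $o(\varepsilon\log(1/\varepsilon))$, even for the Michaelis–Menten model.

Replacing each driving Poisson process by a Brownian motion, as Kurtz does, is not enough. The time changes now depend on the fast variables, so they fluctuate by $\varepsilon^{-1/2}$, and averaging them inside a Brownian motion costs $\varepsilon^{3/4}$. We instead follow KKP in using a Poisson equation to reduce the problem to a martingale. We then solve a second Poisson equation for the covariance of that martingale, and replace the martingale central limit theorem by a strong approximation, Theorem A.1.

That theorem appears to be new. Logarithmic rates are known for independent vectors (Zaitsev, 1998) and for regenerative processes (Merlevède and Rio, 2015; Bashtova and Shashkin, 2020). For martingales, the Skorokhod embedding gives $n^{1/4}$ up to logarithmic factors (Strassen, 1967).

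*Outline:* Section 2 states the conditions and proves the main result, Theorem 2.5. Section 3 shows that the rate is optimal. Section 4 verifies the conditions for networks whose fast variables take finitely many values. Section 5 treats the three examples of KKP and fully coupled diffusions. The Appendix proves the martingale theorem.

## 2. A strong approximation theorem for a system with a deterministic limit

Let $V^N=(V_0^N,V_1^N)$ be a càdlàg Markov process with deterministic initial state. The slow component $V_0^N$ takes values in $\mathbb R^d$, and $V_1^N$ collects all the fast variables. As in KKP, the generator $A_N$ is an operator for which $f(V^N(t))-\int_0^tA_Nf(V^N(s))\,ds$ is a local martingale whenever $f$ is in its domain.

Fix $T>0$ and stopping times $\tau_N\le T$. All requirements on $V^N$ are imposed only up to $\tau_N$. Matrices carry the Euclidean norm. The letter $K$ denotes constants that may change from line to line but do not depend on $N$ or $z$.

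We first fix the size $r_N^{-1}$ of the fluctuations and the number $n_N$ of microscopic steps per unit time. In all our examples $n_N=r_N^2$.

**Condition 2.1 (Scaling parameters and coefficients).** We have $3\le n_N\le r_N^2$. The functions $b_N:\mathbb R^d\to\mathbb R^d$, $\nabla b_N$ and $\sigma_N:\mathbb R^d\to\mathbb R^{d\times m}$ are bounded and Lipschitz, uniformly in $N$.

Put $\delta_N=r_N^{-1}n_N^{-1/2}$. For random variables $\xi_N$, write $\xi_N=O_*(\gamma_N)$ if
$$P\{|\xi_N|>K\gamma_Nz\}\le Ke^{-z}\qquad\text{for all $N$ and all }z\ge\log n_N .$$

The next condition records the outcome of solving the *Poisson equation for the drift*.

**Condition 2.2 (Martingale decomposition).** There is an $\mathbb R^m$-valued local martingale $W^N$ with $W^N(0)=0$, jumps bounded by $Kn_N^{-1/2}$ and $\langle W^N\rangle_t=\int_0^t\Gamma_N(V^N(s))\,ds$, such that
$$V_0^N(t)=V_0^N(0)+\int_0^tb_N(V_0^N(s))\,ds+\frac1{r_N}\int_0^t\sigma_N(V_0^N(s-))\,dW^N(s)+\mathcal E^N(t),$$
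where $\sup_{t\le\tau_N}|\mathcal E^N(t)|=O_*(\delta_N)$.

In the notation of KKP, the stochastic integral term is the leading part of $M^{N,1}-M^{N,2}$, and $\mathcal E^N$ contains their corrector $H_N$. The matrix $\sigma_N$ need not have full rank.

We next require that *$\Gamma_N$ averages to the identity*.

**Condition 2.3 (Poisson equation for the covariance).** There are a function $J_N$ in the domain of $A_N$, with nonnegative definite $m\times m$ values, and a function $\psi_N\ge1$, with the following properties.

(a) Before $\tau_N$, $\psi_N(V^N)$ is bounded by a constant that may depend on $N$, and $|\Gamma_N|+|A_NJ_N|\le\psi_N$ along the path.

(b) The martingale part of $J_N(V^N)$ has jumps bounded by $K/n_N$. The predictable quadratic variation of each entry grows at rate at most $\psi_N(V^N)/n_N$.

(c) We have $\sup_{t\le\tau_N}|J_N(V^N(t))|=O_*(1/n_N)$ and
$$\int_0^{\tau_N}\frac{|\Gamma_N+A_NJ_N-I|^2}{\psi_N}(V^N(t))\,dt=O_*(1/n_N).$$

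The last condition *controls the excursions of the fast variables*.

**Condition 2.4 (Occupation bound).** For $0\le s\le t\le T$,
$$E\exp\Big\{\frac{n_N}K\int_{s\wedge\tau_N}^{t\wedge\tau_N}\psi_N(V^N(u))\,du\Big\}\le Ke^{Kn_N(t-s)}.$$

Let $\dot x_N=b_N(x_N)$ with $x_N(0)=V_0^N(0)$, and put $U^N=r_N(V_0^N-x_N)$. Given a standard Brownian motion $W$ in $\mathbb R^m$, define
$$D^N(t)=V_0^N(0)+\int_0^tb_N(D^N(s))\,ds+\frac1{r_N}\int_0^t\sigma_N(D^N(s))\,dW(s),$$
$$\bar U^N(t)=\int_0^t\nabla b_N(x_N(s))\bar U^N(s)\,ds+\int_0^t\sigma_N(x_N(s))\,dW(s).$$
The Gaussian approximation is $\hat D^N=x_N+r_N^{-1}\bar U^N$. If $b_N=\bar F+r_N^{-1}(\bar G_0+\bar G_1)$ and $\sigma_N\sigma_N^T=\bar G$, then $D^N$ is the diffusion (3.1) of KKP.

**Theorem 2.5.** *Under Conditions 2.1–2.4, an extension of the probability space carries a standard Brownian motion $W$ such that*
$$\sup_{t\le\tau_N}|V_0^N(t)-D^N(t)|+\sup_{t\le\tau_N}|V_0^N(t)-\hat D^N(t)|=O_*(\delta_N).$$
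*In particular, (1.1) holds when $n_N=r_N^2$ and $\tau_N=T$.*

**Remark 2.6.** Our conditions are stronger than those of KKP, whose error terms may vanish arbitrarily slowly and so permit no rate.

Only the coefficients near the path $x_N$ matter. Estimate (2.2) below, with $z=cn_N$, shows that for each $\eta>0$ there is $c>0$ such that
$$P\Big\{\sup_{t\le\tau_N}|V_0^N(t)-x_N(t)|>\eta\Big\}\le Ke^{-cn_N}.$$
The same holds for $D^N$ on $[0,T]$. Changing the coefficients outside a fixed neighborhood of the path therefore preserves the conclusion for $\log n_N\le z\le cn_N$.

We use Bernstein's inequality for martingales (Freedman, 1975; Shorack and Wellner, 1986, Appendix B). If $Y$ is a real local martingale with $Y(0)=0$ and jumps bounded by $\alpha$, then
$$P\big\{\sup|Y|>2\sqrt{vz}+2\alpha z,\ \langle Y\rangle_\infty\le v\big\}\le2e^{-z}.\tag{2.1}$$

*Proof of Theorem 2.5.* We drop the subscript $N$ where possible.

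*Step 1: coupling the martingale.* Let $\beta$ be an independent Brownian motion. For $0\le s\le n'=\max(3,\lceil nT\rceil)$, set
$$M(s)=\sqrt n\,W^N\big(\tfrac sn\wedge\tau\big)+\beta(s)-\beta(s\wedge n\tau),\qquad C(s)=nJ\big(V^N(\tfrac sn\wedge\tau)\big).$$
For $s<n\tau$, let $\alpha(s)$ and $e(s)$ be the values of $\psi$ and $\Gamma+AJ-I$ at $V^N(s/n)$. For $s\ge n\tau$, let $\alpha(s)=1$ and $e(s)=0$.

Choose $h$ so that $1/h$ is an integer and $h\alpha\le1$. We apply Theorem A.1 to $M$ and $C$ sampled at $t_k=kh$. Write $E_k$ for conditional expectation at time $t_k$, and put
$$\alpha_k=E_k\int_{t_k}^{t_{k+1}}\alpha(s)\,ds\in[h,1].$$

Let $Y(s)$ be the increment over $[t_k,t_k+s]$ of the vector formed by $M$ and the martingale part of $C$. Its jumps are bounded by $K$, and its predictable quadratic variation grows at rate at most $K\alpha$. Take $f(y)=\sum_i(\cosh\lambda y_i-1)$, with $\lambda$ so large that $|y|^2e^{2|y|}\le Kf(y)$. Within distance $K$ of $y$, the second derivatives of $f$ are at most $K(1+f(y))$. Itô's formula gives, after localization,
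$$E_kf(Y(s))\le K\alpha_k+\frac Kh\int_0^sE_kf(Y(u))\,du,\qquad s\le h.$$
Hence $E_kf(Y(h))\le K\alpha_k$. The drift of $C$ over the step is at most $\int_{t_k}^{t_{k+1}}\alpha\le1$, so (A.1) holds with $a_k=K\alpha_k$. By the Cauchy–Schwarz inequality,
$$\frac{e_k^2}{\alpha_k}=\frac1{\alpha_k}\Big|E_k\int_{t_k}^{t_{k+1}}e\,ds\Big|^2\le E_k\int_{t_k}^{t_{k+1}}\frac{|e|^2}\alpha\,ds .$$

If $y_k\in[0,1]$ is measurable at time $t_{k+1}$, then $\exp\sum_k(\frac12E_ky_k-y_k)$ is a supermartingale. So over any fixed range of $k$, we have $\sum E_ky_k\le2\sum y_k+6z$ outside an event of probability $e^{-3z}$. Apply this to the step integrals of $\alpha$ and of $|e|^2/(K\alpha)$. Then use Conditions 2.3(c) and 2.4, with a union bound over intervals with integer endpoints. This shows that the event $\mathcal A_{Kz}$ of Theorem A.1 has probability at least $1-Ke^{-z}$.

Let $B$ be the Brownian motion given by that theorem. By Condition 2.4 and (2.1), the largest oscillation of $M$ or $B$ over a unit interval is $O_*(1)$. Thus $W(t)=n^{-1/2}B(nt)$ satisfies
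$$\sup_{t\le\tau}|W^N(t)-W(t)|=O_*(n^{-1/2}).$$

*Step 2: comparing the equations.* Each bound in this step holds on $[0,\tau]$ outside an event of probability $Ke^{-z}$. Condition 2.4 gives $\int_0^\tau\psi(V^N)\,dt\le K(1+z/n)$. Condition 2.2, (2.1) and Gronwall's inequality then give
$$\sup|U^N|\le K(\sqrt z+z/\sqrt n).\tag{2.2}$$
Similarly, $\sup|\bar U^N|\le K\sqrt z$. We claim that
$$\sup|U^N-\bar U^N|\le Kz/\sqrt n.\tag{2.3}$$
For $z\ge n$ this follows from the last two bounds. For $z\le n$ we have $\sup|V_0^N-x_N|\le K\sqrt z/r$, and we write
$$\begin{aligned}U^N(t)-\bar U^N(t)={}&\int_0^t\nabla b(x_N)(U^N-\bar U^N)\,ds+r\mathcal E^N(t)\\&+r\int_0^t\big(b(V_0^N)-b(x_N)-\nabla b(x_N)(V_0^N-x_N)\big)\,ds\\&+\int_0^t\big(\sigma(V_0^N(s-))-\sigma(x_N(s))\big)\,dW^N+\int_0^t\sigma(x_N)\,d(W^N-W).\end{aligned}$$
The second term is at most $Kz/\sqrt n$, and the third is at most $Kz/r$. The fourth has predictable quadratic variation at most $Kz/r^2$ and jumps at most $K/\sqrt n$. By (2.1), it is at most $K(z/r+z/\sqrt n)$. Since $\sigma(x_N(t))$ is Lipschitz in $t$, integration by parts and Step 1 bound the fifth term by $Kz/\sqrt n$. As $r\ge\sqrt n$, Gronwall's inequality gives (2.3).

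Finally, repeat Step 2 in the filtration of $W$, with $(V_0^N,W^N,\mathcal E^N,\tau)$ replaced by $(D^N,W,0,T)$. This gives $\sup_{t\le T}|D^N-\hat D^N|=O_*(\delta_N)$ and completes the proof. ∎

## 3. Accuracy of the diffusion approximation

When $\tau_N=T$, integrating the tail bound gives
$$\Big\|\sup_{t\le T}|V_0^N(t)-D^N(t)|\Big\|_p\le K\delta_N(p+\log n_N),\qquad p\ge1.$$
It also shows that, in the uniform metric, the Prokhorov and Wasserstein distances between the laws of $U^N$ and $\bar U^N$ are $O(n_N^{-1/2}\log n_N)$.

The logarithm is necessary as soon as the model has a monotone coordinate, such as the amount of a product.

**Proposition 3.1.** *Assume Condition 2.1 with $n=n_N=r_N^2\to\infty$. Suppose that the $i$th coordinate of $V_0^N$ stays within $K/n$ of a monotone process. Suppose also that $(\sigma_N\sigma_N^T)_{ii}(x_N(t))\ge c_1>0$ on a fixed subinterval of $[0,T]$. Then there is $c>0$ such that, for every choice of couplings,*
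$$P\Big\{\sup_{t\le T}|V_0^N(t)-D^N(t)|\ge c\,n^{-1}\log n\Big\}\to1.$$
*The same holds for $\hat D^N$.*

*Proof.* Assume that the monotone process is nondecreasing. On the given subinterval, the increment of the $i$th coordinate of either approximation is a drift term plus $n^{-1/2}B(\Lambda(t))$, where $B$ is a Brownian motion and $\Lambda$ is a clock. With probability tending to one, the drift rate is bounded by $K$ and $\dot\Lambda\ge c_1/2$.

For fixed $a>0$ and large $n$, the range of the clock then contains $n^{3/4}$ consecutive intervals of length $an^{-1}\log n$. With probability tending to one, the minimum of $n^{3/4}$ independent standard normal variables is below $-\sqrt{\log n}$. So the martingale part falls by at least $\sqrt a\,n^{-1}\log n$ over one of these intervals, while the drift contributes at most $Kan^{-1}\log n$.

For small $a$, the net decrease is at least $\frac12\sqrt a\,n^{-1}\log n$. Since $V^N_{0,i}$ never decreases by more than $2K/n$, we may take $c=\sqrt a/5$. ∎

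## 4. Markov chain models for chemical reactions

Suppose that the fast variables take values in a fixed finite set, as happens for enzymes or gene states subject to conservation laws. Write $V^N=(X,Y)$, $n=r_N^2$ and $\varepsilon=1/n$.

There is a fixed finite set of transitions, one for each reaction and each fast state in which it can occur. Transition $j$ sends $(x,y_j)$ to $(x+\zeta_j,y_j')$ at rate $q_j(x)>0$. The edges $y_j\to y_j'$ form a strongly connected graph, with loops allowed. The vectors $\zeta_j$ and the bounded functions $q_j$ depend on $N$, and we assume
$$|\nabla\log q_j|+|\nabla^2\log q_j|\le K,\qquad|\zeta_j|\le K\varepsilon,\qquad q_j|\zeta_j|\le K.\tag{4.1}$$

On compact subsets of the open orthant, mass-action rates satisfy the first bound for large $N$, whatever the rate constants. By Remark 2.6, this suffices when $x_N$ stays in such a set. Transitions with $\zeta_j=0$ may be arbitrarily fast, so any number of time scales is allowed.

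Let $Q(x)$ be the generator of $Y$ with $x$ frozen, and let $\pi(x)$ be its stationary distribution. Put
$$\bar q_j=\pi_{y_j}q_j,\qquad F(x,y)=\sum_{j:y_j=y}q_j(x)\zeta_j,\qquad b_N=\sum_j\bar q_j\zeta_j.$$
Let $H$ solve $QH=F-b_N$, and define
$$g_j(x)=\zeta_j-H(x,y_j')+H(x,y_j),\qquad G_N=n\sum_j\bar q_jg_jg_j^T.$$

**Theorem 4.1.** *Assume (4.1) and one of the following, uniformly in $x$ and $N$.*

*(a) $\bar q_j(x)\ge n/K$ for every $j$.*

*(b) $G_N(x)\ge I/K$, and some state $y_*$ has mean hitting time at most $K\varepsilon$ under $Q(x)$ from every state.*

*Then Conditions 2.1–2.4 hold with $\tau_N=T$ and $\sigma_N\sigma_N^T=G_N$. Hence (1.1) holds.*

Case (a) allows any degeneracy of $G_N$, and case (b) allows rare transitions and rare states. We do not treat networks in which both occur, or limit paths that reach the boundary of the orthant.

*Proof.* Let $T_y$ be the hitting time of $y$ under $Q(x)$. Let $\mathsf G^y(y',y'')$ be the mean time spent in $y''$ before $T_y$, starting from $y'$. By the matrix tree theorem (Chaiken, 1982), $\pi_y$ and $\mathsf G^y(y',y'')$ are ratios of fixed polynomials in the $q_j$ with nonnegative coefficients. By (4.1), their first two derivatives in $x$ are therefore bounded by $K$ times the functions themselves. In particular, $b_N$ satisfies Condition 2.1.

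If $\pi f=0$ and $|f|+|\nabla_xf|\le K$, it also follows that $u=-\mathsf G^yf$ satisfies
$$Qu=f,\qquad u(x,y)=0,\qquad|u(x,y')|+|\nabla_xu(x,y')|\le KE_{y'}T_y.\tag{4.2}$$

Under $Q(x)$, the mean time between occurrences of transition $j$ is $1/\bar q_j$. Such a cycle starts at $y_j'$ and passes through $y_j$, so
$$E_{y_j'}T_{y_j}\le1/\bar q_j.\tag{4.3}$$
In case (a), strong connectivity then bounds all mean hitting times by $K\varepsilon$. In both cases we can therefore choose $H$ with $|H|+|\nabla_xH|\le K\varepsilon$.

Let $R_j$ count transition $j$, and let $\tilde R_j$ be the compensated process. Transition $j$ changes $X-H(X,Y)$ by $g_j+O(\varepsilon|\zeta_j|)$, and $\sum_{j:y_j=y}q_jg_j=b_N$. Hence
$$X(t)=X(0)+\int_0^tb_N(X)\,ds+\sum_j\int_0^tg_j(X(s-))\,d\tilde R_j(s)+\mathcal E^N(t),$$
where $|\mathcal E^N|\le K\varepsilon(1+\sum_j|\zeta_j|R_j(T))$. This is $O_*(\varepsilon)$ by (4.1) and (2.1).

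*Case (a).* Take $W_j^N=\int\bar q_j(X(s-))^{-1/2}d\tilde R_j$, and let the $j$th column of $\sigma_N$ be $(n\bar q_j)^{1/2}g_j$. By (4.2) and (4.3), this column and its gradient are bounded by
$$K(n\bar q_j)^{1/2}(|\zeta_j|+1/\bar q_j)\le K.$$
The matrix $\Gamma_N$ is diagonal, with entries $\mathbf 1_{\{y=y_j\}}/\pi_{y_j}$. Let $J_N$ be diagonal with entries $K\varepsilon-E_yT_{y_j}\ge0$. The function $y\mapsto E_yT_{y_j}$ is mapped by $Q$ to $\mathbf 1_{\{y=y_j\}}/\pi_{y_j}-1$, so $QJ_N=I-\Gamma_N$.

*Case (b).* Write $H_j=H(x,y_j')-H(x,y_j)$. Expanding the squares gives
$$\sum_{j:y_j=y}q_jg_jg_j^T=Q(HH^T)+\Xi,$$
where
$$\Xi=\sum_{j:y_j=y}q_j(\zeta_j\zeta_j^T-\zeta_jH_j^T-H_j\zeta_j^T)-H(F-b_N)^T-(F-b_N)H^T.$$
We have $|\Xi|+|\nabla_x\Xi|\le K\varepsilon$ and $G_N=n\pi\Xi$. So $\sigma_N=G_N^{1/2}$ and its inverse are bounded and Lipschitz. Take $W^N=\sqrt n\sum_j\int\sigma_N^{-1}g_j\,d\tilde R_j$. Solve $Qu=G_N-n\Xi$ by (4.2), and put
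$$J_N=\sigma_N^{-1}(u-nHH^T)\sigma_N^{-1}+K\varepsilon I\ge0.$$
Again $QJ_N=I-\Gamma_N$.

In both cases Condition 2.2 holds, and $|J_N|+|\nabla_xJ_N|\le K\varepsilon$. Thus $A_NJ_N=I-\Gamma_N+O(\varepsilon)$. Condition 2.3 follows with
$$\psi_N=K(1+\operatorname{tr}\Gamma_N+n\Upsilon),\qquad\Upsilon(x,y)=\sum_{j:y_j=y}q_j(x)|J_N(x+\zeta_j,y_j')-J_N(x,y)|^2.$$

From any initial state, Dynkin's formula for $\operatorname{tr}J_N$ gives $E\int_0^\varepsilon\operatorname{tr}\Gamma_N\,dt\le K\varepsilon$. Dynkin's formula for $|J_N|^2$ then gives $E\int_0^\varepsilon\Upsilon\,dt\le K\varepsilon^2$. So $E\,n\int_0^\varepsilon\psi_N\,dt\le K$ from every state.

The lemma of Khasminskii (1959) states that a nonnegative additive functional with mean at most $1/2$ from every state has exponential moment at most $2$. This lemma and the Markov property give Condition 2.4. ∎

## 5. Examples

In the first three examples, we assume that the initial normalized amount of genome or substrate converges to a positive number, and that the initial fast variables are bounded. In each case we obtain (1.1) for the diffusion of KKP, for $\log n\le z\le cn$. In molecule counts, the error is $O(\log N)$.

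### 5.1. Three species viral model

Here the fast variables are unbounded. Let $n=r_N^2=N^{2/3}$ and $\varepsilon=1/n$. Denote the normalized amounts of template, genome and protein by $(y_1,x,y_3)$. The transitions in KKP, Section 5.1, are as follows.

| $k$ | rate | change in $(y_1,x,y_3)$ |
|---|---|---|
| 1 | $ny_1$ | $(0,\varepsilon,0)$ |
| 2 | $2.5nx$ | $(1,-\varepsilon,0)$ |
| 3 | $nNy_1$ | $(0,0,1/N)$ |
| 4 | $0.25ny_1$ | $(-1,0,0)$ |
| 5 | $2nNy_3$ | $(0,0,-1/N)$ |
| 6 | $0.75nxy_3$ | $(0,-\varepsilon,-1/N)$ |

The averaged drift is $b(x)=7.5x-3.75x^2$. Put $w=1+y_1+y_3$. Let $\tau_N$ be the minimum of $T$ and the first time that $w>n$ or $x$ leaves a fixed compact neighborhood of the limit path in $(0,\infty)$.

For $f=y_1+y_3/20$, direct calculation gives, before $\tau_N$,
$$A_Ne^f\le n(K-w/20)e^f\le n(K'-e^f).$$
The second bound implies $E[e^{f(V^N(t))};t<\tau_N]\le K$ and $P\{\sup_{t\le\tau_N}f(V^N(t))>z\}\le Kne^{-z}$. The first shows that $\exp\{f+n\int(w/20-K)\,dt\}$, stopped at $\tau_N$, is a supermartingale. Together they give Condition 2.4 for $\psi_N=Kw$. They also show that, outside an event of probability $Ke^{-z}$,
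$$\sup_{t\le\tau_N}w\le K\min(z,n),\qquad\int_0^{\tau_N}w\,dt\le K(1+z/n),\qquad\int_0^{\tau_N}w^2\,dt\le Kz.\tag{5.1}$$

KKP use the corrector $h_1=y_1(1.5x-4)+0.375xy_3$. Reaction $k$ changes $x-\varepsilon h_1$ by $\varepsilon g_k(x)$, with an additional $O(\varepsilon^2w)$ when $k=1,2,6$. Here
$$g_1=1,\quad g_2=3-1.5x,\quad g_4=1.5x-4,\quad g_6=-1,\quad g_5=-g_3=0.375x/N.$$
The sum of the $\varepsilon g_k$, weighted by the rates, is exactly $b(x)$.

For $k=1,2,4,6$, let $\bar\lambda_k$ be $10x$, $2.5x$, $2.5x$ and $3.75x^2$, respectively. Put
$$W_k^N=\int(n\bar\lambda_k)^{-1/2}d\tilde R_k,\qquad\sigma_k=\bar\lambda_k^{1/2}g_k.$$
Then $\sum\sigma_k^2$ is the function $\bar G$ of KKP. The remainder $\mathcal E^N$ has three parts:

- the increment of $\varepsilon h_1$;
- the martingale $\varepsilon\sum_{k=3,5}\int g_k\,d\tilde R_k$, with jumps at most $K\varepsilon$ and predictable quadratic variation at most $K\varepsilon^2\int w\,dt$;
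- a term bounded by $K\varepsilon^2(\sup w)(R_1+R_2+R_6)(\tau_N)$.

Each is $O_*(\varepsilon)$ by (5.1) and (2.1), so Condition 2.2 holds.

Finally,
$$\Gamma_N=\operatorname{diag}\Big(\frac{y_1}{10x},1,\frac{y_1}{10x},\frac{y_3}{5x}\Big),\qquad J_N=\frac\varepsilon x\operatorname{diag}(0.4y_1,\,0,\,0.4y_1,\,0.4y_1+0.1y_3)$$
satisfy $A_NJ_N=I-\Gamma_N+O(\varepsilon w^2)$. The jumps of $J_N$ are $O(\varepsilon)$, and they are $O(\varepsilon/N)$ for $k=3,5$. Since $w\le n$ before $\tau_N$, the integral in Condition 2.3(c) is at most $K\varepsilon\int w^2\,dt$. So Condition 2.3 follows from (5.1). By Remark 2.6 and the tail bound for $f$, we have $P\{\tau_N<T\}\le Ke^{-cn}$.

### 5.2. Michaelis–Menten enzyme model

In KKP, Section 5.2, the fast variable is the number of free enzymes. The frozen chain has a binomial stationary distribution that does not depend on $N$, and every transition has rate of order $N$. Theorem 4.1(a) applies with $n=N$. The coefficients $b_N$ and $G_N$ are exactly their $\bar F$ and $\bar G$.

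The amount of product is nondecreasing, so Proposition 3.1 also applies. The optimal coupling error is therefore of exact order $N^{-1}\log N$.

### 5.3. An enzyme model with three time scales

In KKP, Section 5.3, free enzymes also switch between active and inactive forms at rates of order $N^2$. With the substrate level $x$ frozen, the enzymes move independently among the active, bound and inactive states. The stationary weights are proportional to $1$, $\kappa_1x/(\kappa_2+\kappa_3)$ and $\kappa_5/\kappa_4$. So Theorem 4.1(a) applies with $n=N$ and $b_N=\bar F$.

The columns of $\sigma_N$ for the two fastest reactions are $O(N^{-1/2})$ by (4.3). By (2.1), their contribution can be moved into $\mathcal E^N$. Solving the Poisson equation for one enzyme shows that unbinding changes $H$ by $u_1(x)/N$, with $u_1$ as in KKP. The remaining columns therefore give their $\bar G$.

The total amount of free and bound substrate is nonincreasing, so the rate $N^{-1}\log N$ is again exact.

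### 5.4. Fully coupled diffusions

Consider
$$dX=F(X,Y)\,dt,\qquad dY=n\,c(X,Y)\,dt+\sqrt n\,a(X,Y)\,d\beta,$$
with $Y$ on a torus. Assume that the coefficients and all their derivatives are bounded, and that $aa^T$ is uniformly elliptic. Let $nL_x$ be the frozen generator of $Y$, with stationary distribution $\mu_x$. Put $b(x)=\int F\,d\mu_x$ and solve $L_xh=F-b$. Assume that
$$G(x)=\int(\nabla_yh\,a)(\nabla_yh\,a)^Td\mu_x\ge I/K.$$

By elliptic regularity, $h$ and its derivatives are bounded. Itô's formula for $h/n$ gives Condition 2.2 with $r_N=\sqrt n$, $\sigma=G^{1/2}$ and $W^N=-\int G^{-1/2}\nabla_yh\,a\,d\beta$. Conditions 2.3 and 2.4 hold with constant $\psi_N$ and $J_N=(u+KI)/n$, where $L_xu=I-\Gamma_N$.

For these systems, with $\varepsilon=1/n$, the $L^2$ error $\varepsilon^{(1+\delta)/2}$ of Bakhtin and Kifer (2004) improves to $\varepsilon\log(1/\varepsilon)$.

## Appendix

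### A.1. A strong approximation theorem for martingales

Let $n\ge3$ and $1/h$ be positive integers, let $t_k=kh$ for $0\le k\le n/h$, and fix $\kappa\ge1$. Let $(M_k)$ be an $\mathbb R^m$-valued martingale for a filtration $(\mathcal F_k)$, with $M_0=0$. Let $(C_k)$ be adapted nonnegative definite matrices. Put
$$\xi_k=M_{k+1}-M_k,\qquad\Lambda_k=C_{k+1}-C_k,\qquad\Delta_k=|\xi_k|+|\Lambda_k|,$$
$$e_k=\big|E[\xi_k\xi_k^T+\Lambda_k\mid\mathcal F_k]-hI\big|.$$
Assume that there are $\mathcal F_k$-measurable $a_k\in[h,\kappa]$ with
$$E[\Delta_k^2e^{\Delta_k/\kappa}\mid\mathcal F_k]\le a_k.\tag{A.1}$$
Let $\mathcal A_z$ be the event on which
$$\max_k|C_k|\le z,\qquad\sum_k\frac{e_k^2}{a_k}\le z,\qquad\sum_{i\le t_k<j}a_k\le\kappa(j-i)+z$$
for all integers $0\le i<j\le n$. In this appendix, $K$ depends only on $m$ and $\kappa$, and $S+u$ means $S+uI$.

**Theorem A.1.** *An extension of the probability space carries a standard Brownian motion $B$ such that, for all $z\ge\log n$,*
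$$P\Big(\Big\{\max_k|M_k-B(t_k)|>Kz\Big\}\cap\mathcal A_z\Big)\le Ke^{-z}.$$

**Corollary A.2.** *Let $h=1$. Suppose that for every $k$, almost surely,*
$$E[e^{|\xi_k|/\kappa}\mid\mathcal F_k]\le\kappa,\qquad\big|E[(M_n-M_k)(M_n-M_k)^T\mid\mathcal F_k]-(n-k)I\big|\le\kappa.$$
*Then $B$ can be chosen so that $P\{\max_k|M_k-B(k)|>Kz\}\le Ke^{-z}$ for all $z\ge\log n$.*

*Proof.* Let $C_k$ be $\kappa I$ plus the matrix inside the second norm. Then $e_k=0$, the $C_k$ are bounded, and (A.1) holds with constant $a_k$ after enlarging $\kappa$. ∎

We prove Theorem A.1 by replacing the increments with Gaussian ones, starting from the last, as in Lindeberg's method; compare Bolthausen (1982). Each replacement is realized by a coupling that moves the path at a later distance $w$ by about $a_k/w$. The sum of these displacements produces the logarithm.

The coupling for one step uses the process of Föllmer (1985), or equivalently the stochastic localization of Eldan (2013), in the time-inverted form of Klartag and Putterman (2023). Eldan, Mikulincer and Zhai (2020) used that process for central limit theorems.

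### A.2. Replacing one increment

Write $\varphi_\Sigma$ for the density of $N(0,\Sigma)$.

**Lemma A.3.** *Let $X(w)=\eta+\beta(w)$, where $\eta$ is integrable and $\beta$ is an independent standard Brownian motion. Let $p_u$ be the density of $X(u)$, and let $S$ be nonnegative definite. Then*
$$Y(w)=X(w)-(S+w)\int_w^\infty(S+u)^{-1}\,\nabla\log\frac{p_u}{\varphi_{S+u}}(X(u))\,du,\qquad w>0,$$
*has the law of a Brownian motion with initial distribution $N(0,S)$.*

*Proof.* By time inversion, $O(s)=sX(1/s)$ equals $s\eta$ plus an independent Brownian motion. The conditional law of $\eta$ given $O$ on $[0,s]$ depends only on $O(s)$. By the innovations theorem (Liptser and Shiryaev, 2001, Chapter 7),
$$\nu(s)=O(s)-\int_0^sE[\eta\mid O(r)]\,dr$$
is a standard Brownian motion.

Put $g_r=S(I+rS)^{-1}$, and let $O'$ solve $O'(s)=\nu(s)+\int_0^sg_rO'(r)\,dr$. The law of $O'$ does not depend on that of $\eta$. When $\eta\sim N(0,S)$, we have $E[\eta\mid O(r)]=g_rO(r)$, and so $O'=O$. Hence $wO'(1/w)$ always has the law stated in the lemma.

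Variation of constants gives
$$O(s)-O'(s)=(I+sS)\int_0^s(I+rS)^{-1}\big(E[\eta\mid O(r)]-g_rO(r)\big)\,dr.$$
Since $E[\eta\mid X(u)=x]=x+u\nabla\log p_u(x)$, the last factor equals $u\nabla\log(p_u/\varphi_{S+u})(X(u))$ with $u=1/r$. Changing variables shows that $wO'(1/w)=Y(w)$. ∎

**Lemma A.4.** *Let $C$ be a fixed nonnegative definite matrix. Let $(\xi,\Lambda)$ be random, with $E\xi=0$ and $C+\Lambda\ge0$. Put $\Delta=|\xi|+|\Lambda|$ and $e=|E[\xi\xi^T+\Lambda]-hI|$. Suppose that $E[\Delta^2e^{\Delta/\kappa}]\le a$, where $h\le a\le\kappa$. Let $p_u(x)=E\varphi_{C+\Lambda+u}(x-\xi)$.*

*There is $c_0=c_0(m,\kappa)\in(0,1)$ such that, whenever $\rho=|x|/u+u^{-1/2}\le c_0$,*
$$\Big|\nabla\log\frac{p_u}{\varphi_{C+h+u}}(x)\Big|\le\frac Ku\Big(a\rho^2+\frac{e^2}a\Big).$$

*Proof.* Put $\Sigma=C+u$, $\theta=\Sigma^{-1}x$ and $f=\varphi_{\Sigma+\Lambda}(x-\xi)/\varphi_\Sigma(x)$. Note that $|\theta|\le\rho$, $1/u\le\rho^2$, and $\Sigma+s\Lambda\ge uI$ for $0\le s\le1$. We have
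$$\log f=\log\frac{\varphi_{\Sigma+\Lambda}(x)}{\varphi_\Sigma(x)}+\xi^T(\Sigma+\Lambda)^{-1}x-\tfrac12\xi^T(\Sigma+\Lambda)^{-1}\xi.$$
Differentiating along $\Sigma+s\Lambda$ bounds the absolute value of the first term by $K\rho^2|\Lambda|$. It follows that
$$\log f\le K\rho\Delta,\qquad|\log f-\xi\cdot\theta|\le K\rho^2(\Delta+\Delta^2).$$
Use $|e^y-1-y|\le y^2\max(1,e^y)$. For small $c_0$, we obtain
$$f\le e^{\Delta/4\kappa},\qquad|f-1-\xi\cdot\theta|\le K\rho^2\Delta e^{\Delta/2\kappa}.$$
In particular, $Ef=1+O(\rho^2)$.

Next, $\nabla_x\log f=(\Sigma+\Lambda)^{-1}(\xi+\Lambda\theta)$ and $|(\Sigma+\Lambda)^{-1}-\Sigma^{-1}|\le K|\Lambda|/u^2$. Therefore
$$\nabla_xf=\Sigma^{-1}\big(\xi+(\xi\xi^T+\Lambda)\theta\big)+O\big(u^{-1}\rho^2\Delta^2e^{\Delta/\kappa}\big).$$
Taking expectations gives
$$\nabla\log\frac{p_u}{\varphi_\Sigma}(x)=\frac{E\nabla_xf}{Ef}=h\Sigma^{-1}\theta+O\Big(\frac{e\rho+a\rho^2}u\Big).$$
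On the other hand,
$$\nabla\log\frac{\varphi_{\Sigma+h}}{\varphi_\Sigma}(x)=h(\Sigma+h)^{-1}\theta=h\Sigma^{-1}\theta+O(h^2\rho/u^2).$$
Subtract, and use $e\rho\le a\rho^2+e^2/a$. ∎

### A.3. Proof of Theorem A.1

*Step 1: the construction.* For $k=n/h,\dots,0$, we define continuous processes $P_k(v)$, $v\ge t_k$, with the following property.

($*$) Given $\mathcal F_k$, the process $P_k$ is a Brownian motion started at time $t_k$ with distribution $N(M_k,C_k)$.

Begin with $P_{n/h}(v)=M_{n/h}+C_{n/h}^{1/2}Z+\beta(v-n)$. Here the standard normal vector $Z$ and the Brownian motion $\beta$ are independent of each other and of $\mathcal F_{n/h}$.

Suppose that $P_{k+1}$ satisfies ($*$). Given $\mathcal F_k$, the process $X(w)=P_{k+1}(t_{k+1}+w)-M_k$ has the form required in Lemma A.3. Its density $p_u$ is that of Lemma A.4, with $C=C_k$ and the conditional law of $(\xi_k,\Lambda_k)$.

Apply Lemma A.3 conditionally on $\mathcal F_k$, with $S=C_k+h$, and put $P_k(t_{k+1}+w)=M_k+Y(w)$. This process has the conditional law required by ($*$) on $(t_{k+1},\infty)$. Using fresh randomness, extend it to $[t_k,t_{k+1}]$ so that ($*$) holds.

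Then $B=P_0-P_0(0)$ is a standard Brownian motion. Its construction does not involve $z$.

If $|C_k|+1\le w\le u$, the operator norm of $(S+w)(S+u)^{-1}$ is at most $2w/u$. Put
$$\rho_k(u)=\frac{|P_{k+1}(t_{k+1}+u)-M_k|}u+u^{-1/2}.$$
If $w=v-t_{k+1}\ge|C_k|+1$ and $\rho_k(u)\le c_0$ for all $u\ge w$, the two lemmas give
$$|P_k(v)-P_{k+1}(v)|\le K\frac{e_k^2}{a_k}+Ka_kw\int_w^\infty\frac{\rho_k(u)^2}{u^2}\,du.\tag{A.2}$$

*Step 2: a good event.* Fix $z\ge\log n$, and let $L=\lceil\lambda z\rceil$, where $\lambda\ge2$ is a large constant to be chosen. None of the constants $K,K_1,K_2,K_3$ below depends on $\lambda$.

Extend $M$ by setting $M(v)=M_k$ on $[t_k,t_{k+1})$ for $v<n$, and $M(v)=M_{n/h}+\beta(v-n)$ for $v\ge n$. Let $(\mathcal G_v)$ be the corresponding extension of the filtration. Let $\omega_j(u)$ be the oscillation of $M$ on $[j-2u,j+2u]\cap[0,\infty)$, and put $\gamma(u)=\min(1,(n+L)/u)$.

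We claim that on $\mathcal A_z$, outside an event of probability $Ke^{-z}$, the following hold for all integers $0\le j\le n$:
$$\int_L^\infty\frac{\omega_j(u)^2}{u^2}\gamma(u)\,du\le K_1z,\tag{A.3}$$
$$\sup_{j\le v\le j+L+1}|P_{j/h}(v)-M(j)|\le K_1\sqrt{Lz}.\tag{A.4}$$
The second bound follows from ($*$), $|C_{j/h}|\le z\le L$, Gaussian tail bounds and a union bound.

For the first, put $A(v)=\sum_{t_{k+1}\le v}a_k+(v-n)^+$. By (A.1), the process $\exp\{\theta\cdot M(v)-|\theta|^2A(v)/2\}$ is a supermartingale for $|\theta|\le1/\kappa$.

Let $\ell_i=2^iL$, and cut $[0,\infty)$ at the points $j\pm\ell_i$, $i\ge0$. Give each resulting interval $\mathcal I=[s,t]$ the smallest index $i=i(\mathcal I)$ for which $\mathcal I\subset[j-\ell_i,j+\ell_i]$. At most two intervals have a given index. Define
$$d_{\mathcal I}=\sup_{v\in\mathcal I}|M(v)-M(s)|,\qquad\chi_{\mathcal I}=\frac{\min(d_{\mathcal I},\ell_i)^2}{\ell_i}\,\mathbf 1_{\{A(t)-A(s)\le(2\kappa+3)\ell_i\}}.$$
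On $\mathcal A_z$, all the indicators equal one.

For $0<y<\ell_i$, apply the maximal inequality to the supermartingale, with $\theta$ along a coordinate axis and $|\theta|$ a small multiple of $\sqrt{y/\ell_i}$. This gives $P\{\chi_{\mathcal I}>y\mid\mathcal G_s\}\le2me^{-y/K}$. So $E[e^{c\chi_{\mathcal I}}\mid\mathcal G_s]\le2$ for some $c=c(m,\kappa)>0$.

Write $\gamma_{\mathcal I}=\gamma(\ell_{i(\mathcal I)})$, and note that $\sum\gamma_{\mathcal I}\le K\log n$. Jensen's inequality and successive conditioning give
$$E\exp\Big\{c\sum_{\mathcal I}\gamma_{\mathcal I}\chi_{\mathcal I}\Big\}\le2^{\sum\gamma_{\mathcal I}}\le n^K.$$
Thus $\sum\gamma_{\mathcal I}\chi_{\mathcal I}\le Kz$ for all $j$, outside an event of probability $e^{-z}$.

Since $1/\gamma(u)\le u/L$ for $u\ge L$, we then have $\chi_{\mathcal I}\le K\ell_i/\lambda<\ell_i$ for large $\lambda$. So $\chi_{\mathcal I}=d_{\mathcal I}^2/\ell_i$ on $\mathcal A_z$. For $\ell_i\le u\le\ell_{i+1}$, we have $\omega_j(u)\le2\sum_{i(\mathcal I)\le i+2}d_{\mathcal I}$. The Cauchy–Schwarz inequality gives
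$$\frac{\omega_j(u)^2}{\ell_i}\le K\sum_{i(\mathcal I)\le i+2}2^{(i(\mathcal I)-i)/2}\chi_{\mathcal I}.$$
Multiply by $\gamma(\ell_i)$, which is at most $4\gamma_{\mathcal I}$ in each term, and sum over $i$. This proves (A.3).

Restricting the integral in (A.3) to $[u,2u]$ also gives
$$\omega_j(u)\le2u\sqrt{K_1z/L},\qquad u\ge L.\tag{A.5}$$

*Step 3: summing the displacements.* We work on the good event of Step 2, where the rest of the argument is deterministic. Let $j(v)=\min(\lfloor v-L\rfloor,n)$ for $v\ge L$, and $j(v)=0$ for $v<L$. Then
$$|P_{j(v)/h}(v)-M(v)|\le K_2\sqrt{Lz},\qquad v\ge0.\tag{A.6}$$
If $j(v)<n$, this follows from (A.4) and (A.5). If $j(v)=n$, the difference equals its value at time $n$, and (A.4) applies.

Put $R=2K_2\sqrt{Lz}$. We show by backward induction on $k$ that
$$|P_k(v)-M(v)|\le R\qquad\text{whenever }t_k\le j(v).\tag{A.7}$$
When $t_k=j(v)$, this is (A.6), which also starts the induction.

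Suppose that $t_k<j(v)$ and that (A.7) holds for all larger indices. Put $i=\lfloor\min(v,n)\rfloor$. For $k\le l<j(v)/h$, we have $w_l=v-t_{l+1}\ge L\ge|C_l|+1$.

Let $u\ge w_l$ and $v'=t_{l+1}+u$. Then $v'\ge v$, so $t_{l+1}\le j(v')$. The induction hypothesis gives $|P_{l+1}(v')-M(v')|\le R$. Both $t_l$ and $v'$ lie in $[i-2u,i+2u]$. Using (A.5), we get
$$\rho_l(u)\le\frac{\omega_i(u)+R}u+u^{-1/2}\le K\lambda^{-1/2}\le c_0$$
for large $\lambda$. So (A.2) applies to every such $l$.

On $\mathcal A_z$, for $u\ge L$, these indices satisfy
$$\sum_{l:\,w_l\le u}a_lw_l\le u\big(\kappa\min(u+2,n)+z\big)\le Ku^2\gamma(u).$$
Sum (A.2) over $l$, and interchange the sum and the integral. By (A.3),
$$\begin{aligned}|P_k(v)-P_{j(v)/h}(v)|&\le Kz+K\int_L^\infty\frac{\omega_i(u)^2+R^2+u}{u^2}\gamma(u)\,du\\&\le K\Big(z+\frac{R^2}L+\log n\Big)\le K_3z.\end{aligned}$$
In the last step we used $R^2/L=4K_2^2z$.

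Now fix $\lambda$ so large that also $K_3\le K_2\sqrt\lambda$. Then $K_3z\le R/2$, and (A.6) completes the induction.

Taking $k=0$ in (A.7), and $j=0$ in (A.4), gives
$$\sup_{v\le n}|B(v)-M(v)|\le R+K_1\sqrt{Lz}.$$
Since $\lambda$ depends only on $m$ and $\kappa$, the right side is a constant multiple of $z$. ∎
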